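\documentclass[12pt]{amsart}

\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cBH}{\mathcal B(\mathcal H)}
\newcommand{\cKH}{\mathcal K(\mathcal H)}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[One isometry and two quasi-nilpotent factors]
{One isometry splits a non-semi-Fredholm operator into two
quasi-nilpotent factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drnov\v{s}ek, M\"{u}ller and Novak showed that an operator $T$ on a
separable, infinite-dimensional, complex Hilbert space is a product of two
quasi-nilpotent operators precisely when it is not semi-Fredholm. We give a
short proof: write $T=B^*A$ by the polar decomposition, and construct in a
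single induction an isometry $V$ for which both $VA$ and $VB$ are
quasi-nilpotent. The resulting factors $(VB)^*$ and $VA$ have norm
$\|T\|^{1/2}$. The same construction yields common quasi-nilpotent factors
and the description of products of two nilpotent operators.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $\cH$ is a separable complex Hilbert space of infinite
dimension, $\cBH$ is the algebra of bounded linear operators on it, and
$\cKH$ is the ideal of compact ones. For $T\in\cBH$ we put
$|T|=(T^*T)^{1/2}$, and we write $\sigma_e(T)$ for the spectrum of the coset
of $T$ in the Calkin algebra $\cBH/\cKH$. The operator $T$ is
quasi-nilpotent if $\|T^k\|^{1/k}\to0$.

We call $T$ upper semi-Fredholm if it has closed range and
finite-dimensional kernel, and semi-Fredholm if $T$ or $T^*$ is upper
semi-Fredholm. From Fredholm theory we need only the textbook fact (see
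\cite[Chapter XI]{Co90}) that each of the following conditions is equivalent
to $T$ being upper semi-Fredholm:
\begin{enumerate}
\item[(i)] $T$ is bounded below on a closed subspace of finite codimension;
\item[(ii)] the coset of $T$ is left invertible in the Calkin algebra;
\item[(iii)] $0\notin\sigma_e(|T|)$.
\end{enumerate}

The study of products of two quasi-nilpotent operators goes back to Fong and
Sourour \cite{FS84}, who found the following obstruction. We include the
standard argument.

\begin{proposition}\label{necessary}
If $Q_1,Q_2\in\cBH$ are quasi-nilpotent, then $Q_1Q_2$ is not
semi-Fredholm.
\end{proposition}

\begin{proof}
If $Q_1Q_2$ is upper semi-Fredholm, then by (ii) the coset $q$ of $Q_2$ has
a left inverse $s$. From $s^kq^k=1$ we get
$1\le\|s\|\,\|Q_2^k\|^{1/k}\to0$, which is absurd. The same applies to
$(Q_1Q_2)^*=Q_2^*Q_1^*$.
\end{proof}

Fong and Sourour factored every $T$ with $0\in\sigma_e(T^*T+TT^*)$, and asked
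whether the obstruction above is the only one. Drnov\v{s}ek, M\"{u}ller and
Novak \cite[Theorem 2.3]{DMN06} proved that it is. Their argument, the only
one known to us, first brings $T$ by a similarity to a $3\times3$ operator
matrix with four zero corners and two compact entries. This step takes
several reductions of subspaces and a theorem of Anderson and Stampfli
\cite{AS71}. The matrix is then refined to a doubly infinite one, with
decaying compact entries, and two infinite operator matrices are exhibited
as its factors.

Our proof needs no normal form for $T$, no similarity and no operator
matrices. It rests on the identity
$$B^*A=(VB)^*(VA),$$
valid for every isometry $V$. We choose $V$ so that $AV$ and $BV$ are block
weighted shifts for the same decomposition of $\cH$, the first with small
odd weights and the second with small even weights. Small weights at every
other place are enough for quasi-nilpotence.

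Several ingredients have predecessors. The closest is
\cite[Proposition 2]{FS84}: if $P\ge0$ and $0\in\sigma_e(P)$, then $P^2=QQ^*$
for some quasi-nilpotent $Q$ (see also \cite{Le81} for a weaker statement).
This is essentially our Lemma \ref{isometry} for one operator; the point
here is that one isometry serves two operators. Approximate null vectors of
$T$ and $T^*$ are already chosen alternately in
\cite[Proposition 2.1]{DMN06}. Exhausting $\cH$ by finite-dimensional
subspaces, each containing the images of the preceding one, is the usual way
to obtain block tridiagonal forms; see \cite{PPW19}. None of these results
is used below.

Section 2 contains the whole proof of the converse of Proposition
\ref{necessary}. Sections 3 and 4 are applications of the method to two
further theorems of \cite{DMN06}, on common factors and on nilpotent factors.

\section{Factorization into two quasi-nilpotent operators}

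We first construct the isometry. No assumption on the operators is needed at
this stage.

\begin{proposition}\label{shift}
Let $A,B\in\cBH$, and let $\cM_1,\cM_2,\dots$ be infinite-dimensional
subspaces of $\cH$. There are an isometry $V\in\cBH$ and an orthogonal
decomposition $\cH=\cH_1\oplus\cH_2\oplus\cdots$ into finite-dimensional
(possibly zero) subspaces such that, for all $n$,
$$V\cH_n\subseteq\cM_n,\qquad AV\cH_n\subseteq\cH_{n+1},\qquad
BV\cH_n\subseteq\cH_{n+1}.$$
\end{proposition}

\begin{proof}
Fix an orthonormal basis $e_1,e_2,\dots$ of $\cH$, and put $\cF_0=\{0\}$ and
$\cF_1=\CC e_1$. Suppose that finite-dimensional subspaces
$\cF_0\subseteq\dots\subseteq\cF_n$ have been chosen, and that $V$ is defined
and isometric on $\cF_{n-1}$. Let $V$ map $\cH_n=\cF_n\ominus\cF_{n-1}$
isometrically into
$$\cM_n\cap\bigl(V\cF_{n-1}+A^*\cF_n+B^*\cF_n\bigr)^\perp .$$
This is possible because the intersection has finite codimension in $\cM_n$.
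Now $V$ is isometric on $\cF_n$, and both $AV\cH_n$ and $BV\cH_n$ are
orthogonal to $\cF_n$. Hence, if we set
$$\cF_{n+1}=\cF_n+AV\cH_n+BV\cH_n+\CC e_{n+1},$$
then both lie in $\cF_{n+1}\ominus\cF_n=\cH_{n+1}$. This completes the
induction step. Since $e_n\in\cF_n$ for all $n$, the subspaces $\cH_n$ span
$\cH$, and $V$ extends to an isometry on $\cH$.
\end{proof}

A suitable choice of the subspaces $\cM_n$ makes both shifts
quasi-nilpotent.

\begin{lemma}\label{isometry}
If neither $A$ nor $B$ is upper semi-Fredholm, then there is an isometry
$V\in\cBH$ such that $VA$ and $VB$ are quasi-nilpotent.
\end{lemma}

\begin{proof}
We may assume that $\|A\|,\|B\|\le1$. Let $\cM_n$ be the spectral subspace
for $[0,1/n]$ of $|A|$ if $n$ is odd, and of $|B|$ if $n$ is even. As $A$ or
$B$ is bounded below on $\cM_n^\perp$, the subspace $\cM_n$ is
infinite-dimensional by (i). Take $V$ and $\cH_n$ from Proposition
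\ref{shift}, and let $W$ be either $AV$ or $BV$.

The contraction $W$ maps each $\cH_n$ into $\cH_{n+1}$, and
$\|W|_{\cH_n}\|\le1/n$ either for all odd $n$ or for all even $n$. Therefore
$\|W^2|_{\cH_n}\|\le1/n$ for every $n$. For fixed $k$, the images
$W^{2k}\cH_n\subseteq\cH_{n+2k}$ are mutually orthogonal, so
$$\|W^{2k}\|=\sup_n\|W^{2k}|_{\cH_n}\|
\le\sup_n\frac1{n(n+2)\cdots(n+2k-2)}\le\frac1{k!}.$$
Thus $AV$ and $BV$ are quasi-nilpotent. Since $(VA)^{k+1}=V(AV)^kA$, and
likewise for $B$, so are $VA$ and $VB$.
\end{proof}

The theorem of Drnov\v{s}ek, M\"{u}ller and Novak follows at once.

\begin{theorem}\label{main}
For $T\in\cBH$, there exist quasi-nilpotent $Q_1,Q_2\in\cBH$ with $T=Q_1Q_2$
if and only if $T$ is not semi-Fredholm.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{necessary}. Suppose that $T$ is not
semi-Fredholm, and let $T=U|T|$ be its polar decomposition. The operators
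$A=|T|^{1/2}$ and $B=|T|^{1/2}U^*$ satisfy
\begin{equation}\label{polar}
B^*A=T,\qquad |A|^2=|T|,\qquad |B|^2=U|T|U^*=|T^*|.
\end{equation}
By (iii) and the spectral mapping theorem, neither $A$ nor $B$ is upper
semi-Fredholm. With $V$ as in Lemma \ref{isometry}, the operators
$Q_1=(VB)^*$ and $Q_2=VA$ are quasi-nilpotent, and
$Q_1Q_2=B^*V^*VA=T$.
\end{proof}

Because $V$ is an isometry, the proof also controls the size of the factors.

\begin{corollary}\label{size}
If $T$ is not semi-Fredholm, then the quasi-nilpotent factors in $T=Q_1Q_2$
can be chosen so that $Q_1Q_1^*=|T^*|$ and $Q_2^*Q_2=|T|$. In particular,
$\|Q_1\|=\|Q_2\|=\|T\|^{1/2}$, and both factors are compact if $T$ is.
\end{corollary}

\begin{proof}
The factors constructed above satisfy $Q_1Q_1^*=B^*B$ and $Q_2^*Q_2=A^*A$.
Now use \eqref{polar}.
\end{proof}

The value $\|Q_1\|\,\|Q_2\|=\|T\|$ is clearly the least possible. The
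existence of compact quasi-nilpotent factors for compact $T$ was first
proved in \cite{FS84}.

\section{Quasi-nilpotent factors shared by several operators}

Lemma \ref{isometry} also gives a short proof of
\cite[Theorem 3.2(c)]{DMN06}.

\begin{theorem}\label{common}
Let $T_1,\dots,T_r\in\cBH$ satisfy
$0\in\sigma_e(\sum_iT_i^*T_i)\cap\sigma_e(\sum_iT_iT_i^*)$. Then
$T_i=Q_1S_iQ_2$ for $i=1,\dots,r$, where $Q_1,Q_2$ are quasi-nilpotent and
$0\in\sigma_e(\sum_iS_i^*S_i)\cap\sigma_e(\sum_iS_iS_i^*)$.
\end{theorem}

\begin{proof}
Put $A=(\sum_iT_i^*T_i)^{1/8}$ and $B=(\sum_iT_iT_i^*)^{1/8}$. By (iii),
neither is upper semi-Fredholm. The square root is operator monotone, so
$|T_i|\le A^4$ and $|T_i^*|\le B^4$. The identities \eqref{polar} for $T_i$
and the Cauchy--Schwarz inequality give
$$|\langle T_ix,y\rangle|\le
\langle|T_i|x,x\rangle^{1/2}\langle|T_i^*|y,y\rangle^{1/2}
\le\|A^2x\|\,\|B^2y\|\qquad(x,y\in\cH).$$
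Thus $(A^2x,B^2y)\mapsto\langle T_ix,y\rangle$ is a well-defined bounded
sesquilinear form, and so $T_i=B^2C_iA^2$ for some $C_i\in\cBH$. Take $V$
from Lemma \ref{isometry} and set
$$Q_1=(VB)^*,\qquad S_i=VBC_iAV^*,\qquad Q_2=VA.$$
Then $Q_1,Q_2$ are quasi-nilpotent and $Q_1S_iQ_2=T_i$. Finally, choose an
orthonormal sequence $(x_k)$ with $Ax_k\to0$. The sequence $(Vx_k)$ is
orthonormal and $S_iVx_k\to0$ for each $i$, whence
$0\in\sigma_e(\sum_iS_i^*S_i)$. The same argument with $B$ and $S_i^*$ shows
that $0\in\sigma_e(\sum_iS_iS_i^*)$.
\end{proof}

\section{Nilpotent factors}

When kernels can take the place of the spectral subspaces, the small weights
become zero. This proves \cite[Theorem 4.1]{DMN06}, with the same index of
nilpotency.

\begin{theorem}\label{nilpotent}
An operator $T\in\cBH$ factors into two nilpotent operators exactly when
$\ker T$ and $\ker T^*$ are both infinite-dimensional. In that case
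$T=Q_1Q_2$ with $Q_1^3=Q_2^3=0$.
\end{theorem}

\begin{proof}
A nilpotent operator on $\cH$ has infinite-dimensional kernel. If $T=Q_1Q_2$,
then $\ker Q_2\subseteq\ker T$ and $\ker Q_1^*\subseteq\ker T^*$, which
proves necessity.

For the converse take $A$ and $B$ as in \eqref{polar}, so that
$\ker A=\ker T$ and $\ker B=\ker T^*$. Apply Proposition \ref{shift} with
$\cM_n=\ker A$ for odd $n$ and $\cM_n=\ker B$ for even $n$. Each of the
shifts $AV$ and $BV$ vanishes on every other $\cH_n$, so $(AV)^2=(BV)^2=0$.
Hence $(VA)^3=(VB)^3=0$, and $T=(VB)^*(VA)$ is the required factorization.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS71}
J.~H. Anderson and J.~G. Stampfli, \emph{Commutators and compressions},
Israel J. Math. \textbf{10} (1971), 433--441.

\bibitem{Co90}
J.~B. Conway, \emph{A course in functional analysis}, 2nd ed., Springer,
New York, 1990.

\bibitem{DMN06}
R.~Drnov\v{s}ek, V.~M\"{u}ller and N.~Novak, \emph{An operator is a product
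of two quasi-nilpotent operators if and only if it is not semi-Fredholm},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006), 935--944;
arXiv:math/0606516.

\bibitem{FS84}
C.~K. Fong and A.~R. Sourour, \emph{Sums and products of quasi-nilpotent
operators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{99} (1984), 193--200.

\bibitem{Le81}
S.-G. Lee, \emph{Absolute values of quasinilpotent operators}, Bull. Korean
Math. Soc. \textbf{18} (1981), no.~1.

\bibitem{PPW19}
S.~Patnaik, S.~Petrovic and G.~Weiss, \emph{Universal block
tridiagonalization in $B(H)$ and beyond}, arXiv:1905.00823.

\end{thebibliography}

\end{document}
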